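\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^2}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{How much entropy does a contractible geodesic force on the torus?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contractible closed geodesic of length $L\ge1$ on a Riemannian $2$-torus of area one is known to force topological entropy of order at least $1/L$, robustly in the $C^0$ topology. We show that the optimal order for large $L$ is $(\log L)/L$. In particular there is no positive lower bound in terms of the area alone, which answers a question of Alves, Dahinden, Meiwes and Merlin.

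For metrics at bounded $C^0$ distance from the flat one, we raise the robust bound from $1/L$ to $L^{-1/3}$, and we show that this is optimal up to a factor $\log L$. Both lower bounds are cases of a single inequality which accounts for the shape of the torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

Let $\T=\R^2/\Z^2$, with its standard metric $g_{\rm flat}$. All metrics are $C^\infty$, closed geodesics are non-constant, and $\htop(g)$ is the topological entropy of the geodesic flow of $g$. Following \cite{ADMM}, put
\[
d_{C^0}(g,g')=\inf\{\log C\mid C^{-1}g\le g'\le Cg\},\qquad D(g)=e^{d_{C^0}(g,g_{\rm flat})}.
\]

\emph{Forcing and robustness.} Denvir and MacKay \cite{DM} proved that a metric $g_0$ on $\T$ with a contractible closed geodesic has positive entropy. Alves, Dahinden, Meiwes and Merlin \cite[Theorem 5]{ADMM} gave two lower bounds which hold on a whole $C^0$ neighbourhood of $g_0$. If the geodesic has length $L$ and the area is $A$, then up to universal constants these bounds are
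\begin{equation}\label{eq:old}
\frac1{D(g_0)L}\quad\text{for }L\ge\sqrt{D(g_0)},\qquad\text{and}\qquad \frac1{L+\sqrt A}.
\end{equation}

\emph{The role of the length.} After their Corollary 6, the same authors ask whether the length is needed at all: is the entropy bounded away from zero on the set of all metrics of area one with a contractible closed geodesic? We show that it is not, and that neither bound in \eqref{eq:old} has the right order in $L$.

\subsection{Results, strategy and layout of the paper}

Let $\sigma_2(g)$ be the least number $\sigma$ such that there are two closed curves of length at most $\sigma$ with linearly independent homology classes. It is at most $\sqrt{D(g)}$ and at most twice the diameter. By \eqref{eq:loewner} below, it is also at most $2/\sqrt3$ times the area divided by the systole.

\begin{definition}
For $A,\sigma>0$ and $L\ge\sqrt A$, let
\[
\tau=\max\big\{(AL)^{1/3},\ \min\{\sigma,L\}\big\},\qquad
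\Phi(A,\sigma,L)=\frac1\tau\Big(1+\log\frac{\tau}{(AL)^{1/3}}\Big).
\]
\end{definition}

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ with the following property. Let $g_0$ be a metric on $\T$ with area at most $A$, with $\sigma_2(g_0)\le\sigma$, and with a contractible closed geodesic of length at most $L$, where $L\ge\sqrt A$. Then every $g$ in some $C^0$ neighbourhood of $g_0$ satisfies
\[
\htop(g)\ge c\,\Phi(A,\sigma,L).
\]
In particular, for all $g$ in some $C^0$ neighbourhood of $g_0$,
\begin{enumerate}
\item $\htop(g)\ge c\,(D(g_0)L)^{-1/3}$,
\item $\htop(g)\ge \dfrac cL\Big(1+\dfrac13\log\dfrac{L^2}A\Big)$.
\end{enumerate}
\end{theorem}

The geodesic may be degenerate and may have self-intersections. We do not optimize $c$: the gain over \eqref{eq:old} is in the order of magnitude. The second theorem gives the corresponding examples.

\begin{theorem}\label{thm:upper}
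There is a constant $C$ such that for every sufficiently large $L$ there are metrics $g_L$ and $g'_L$ of area one on $\T$, each with a contractible closed geodesic of length at most $L$, such that
\begin{enumerate}
\item $\htop(g_L)\le CL^{-1/3}\log L$, and $d_{C^0}(g_L,g_{\rm flat})\to0$ as $L\to\infty$;
\item $\htop(g'_L)\le CL^{-1}\log L$, the geodesic is simple, and $\sigma_2(g'_L)\le L$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $H(L)$ be the infimum of $\htop$ over the metrics of area one on $\T$ with a contractible closed geodesic of length at most $L$. Let $H(L,\sigma)$ be the infimum over those which also have $\sigma_2\le\sigma$. There are universal constants $c,C>0$ such that, for all large $L$ and all $\sigma\ge2$,
\[
c\,\frac{\log L}L\le H(L)\le C\,\frac{\log L}L,\qquad
\frac c\tau\Big(1+\log\frac{\tau}{L^{1/3}}\Big)\le H(L,\sigma)\le C\,\frac{\log\tau}\tau .
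\]
\end{corollary}

\begin{proof}
Only the last inequality needs comment. If $\tau=L^{1/3}$, use $g_L$. Otherwise $\tau=\min\{\sigma,L\}$, and we use $g'_\tau$.
\end{proof}

Thus item (2) of Theorem \ref{thm:lower} is optimal up to a constant factor. So is the general bound, for $A=1$, as long as $\sigma\ge L^{1/3+\varepsilon}$ with $\varepsilon>0$ fixed. In item (1) the exponent $1/3$ is optimal, but a logarithmic gap remains which we have not closed.

\begin{question}
Can the factor $\log L$ be removed from item (1) of Theorem \ref{thm:upper}?
\end{question}

Section \ref{sec:lower} proves Theorem \ref{thm:lower}, using the lifts of the geodesic as obstacles for shortest paths. The exponent $1/3$ arises as follows. A closed curve in the plane has to turn through every rational direction. For $R\ge\sigma_2$, at least about $R^2/A$ directions are represented by loops of length $O(R)$. If $R^3\gg AL$, the geodesic therefore turns through one of them within length $O(R)$. Translates of such short turns offer a geodesic a new choice after each time $O(R)$.

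Section \ref{sec:upper} proves Theorem \ref{thm:upper}. In both examples, Jacobi fields are strongly amplified only on rare occasions, and each time by a factor polynomial in $L$.

\subsection{Related developments}

Alves, Dahinden, Meiwes and Pirnapasov \cite{ADMP} proved that $\htop$ is $C^0$ lower semicontinuous at non-degenerate metrics on closed orientable surfaces, and that positive entropy is always robust on $\T$. See also \cite{AM} for the $C^0$ stability of links of geodesics. Alves, Meiwes, Pirnapasov and Salom\~ao \cite{AMPS} recently extended the Denvir--MacKay theorem to Reeb flows. These results do not concern the size of the entropy in terms of area and length, and we know of no earlier improvement of \eqref{eq:old}.

Several ideas used below come from earlier work. Minimizing outside geodesic obstacles goes back to \cite{DM}, and the reduction to a simple lift is in \cite{An}. The use of equidistant curves and the persistence argument in Subsection \ref{ss:first} follow \cite[Section 2]{ADMM}. Steps 3 and 4 of Subsection \ref{ss:count} are a quantitative version, with many symbols, of the Fundamental Lemma of Glasmachers and Knieper \cite[Lemma 4.2]{GK}. The count of directions is modelled on Jarn\'ik's argument for lattice points on convex curves \cite{Ja}. That a curve can be made geodesic by a $C^0$-small change of metric is observed in \cite{ADMM,ADMP}. Our task is to do this while creating little entropy.

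\subsection{Setup and definitions}

The letters $c,C$ denote positive universal constants which may change from line to line. Metrics are lifted to $\R^2$ without change of notation, $l$ denotes length, and translates are taken by vectors of $\Z^2$.

\subsubsection*{Convex regions}
Call a closed region \emph{convex} if its boundary is piecewise geodesic with interior angles at most $\pi$. A locally shortest curve in such a region is a geodesic. Shortest curves with given endpoints exist in each homotopy class, by the Arzel\`a--Ascoli theorem. So do shortest closed curves in any class which winds around a bounded hole.

\subsubsection*{Minimal geodesics}
We use the following results of Morse and Hedlund; see \cite{He,Ba}. The least length $\|v\|$ of a closed curve in the class $v\in\Z^2$ is the restriction of a norm on $\R^2$. If $v$ is primitive, a shortest closed curve in this class is simple, and its lifts are \emph{lines}: they minimize length between any two of their points. We fix one such curve for each $v$. Its lifts $\lambda^v_m$, $m\in\Z$, are disjoint. We number them in order, so that
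\[
\lambda^v_m+w=\lambda^v_{m+\det(v,w)},
\]
and we say that $\lambda^v_{m+1}$ lies \emph{above} $\lambda^v_m$. If $v,w$ are independent, then $\lambda^v_m$ and $\lambda^w_j$ cross exactly once.

The successive minima $\sigma_1\le\sigma_2$ of $\|\cdot\|$ are attained on a basis $a,b$ of $\Z^2$. If the area is $A$, then
\begin{equation}\label{eq:loewner}
\sigma_1\sigma_2\le 2A/\sqrt3 .
\end{equation}
This is Loewner's argument. The inequality holds for the flat metric of area $A$ conformal to $g$. Averaging over its parallel closed geodesics and applying the Cauchy--Schwarz inequality shows that $\|v\|$ is at most the flat length of $v$.

\subsection*{A preliminary lemma}
All our lower bounds come from the following standard criterion.

\begin{lemma}\label{lem:sep}
Let $\delta,t>0$ and $k\ge1$. Suppose that for each $n$ there are at least $k^n$ geodesics $[0,1]\to\R^2$ of length at most $nt$ with a common initial point, any two of which are at uniform distance at least $\delta$. Then $\htop\ge(\log k)/t$.
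\end{lemma}

\begin{proof}
We may assume $\delta<\sigma_1$. At least $k^n/(1+2nt/\delta)$ of the geodesics have lengths within $\delta/2$ of each other. Parametrize these by arc length and extend them to $[0,nt]$. Any two are at distance at least $\delta/2$ at some time, hence at distance exactly $\delta/2$ at some time. As $\delta/2<\sigma_1/2$, their projections to $\T$ are then at distance $\delta/2$ as well. This gives separated sets of growth rate $(\log k)/t$.
\end{proof}

\section{A sharper robust version of the Denvir--MacKay theorem}\label{sec:lower}

Fix a metric of area $A$ with a contractible closed geodesic. By compactness there is a shortest one. Until Subsection \ref{ss:proof}, $L$ is its length and $\gamma$ is one of its lifts to $\R^2$.

\subsection{The shortest contractible geodesic and its translates}

\begin{lemma}\label{lem:outer}
The curve $\gamma$ is simple. Let $\Delta$ be the closed disk that it bounds.
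\begin{enumerate}
\item A closed curve which avoids the interior of $\Delta$ and has non-zero winding number around it has length at least $L$.
\item If $P$ is a Jordan domain whose boundary is piecewise geodesic and meets $\gamma$ in a finite set, then $l(\gamma\cap P)\le l(\partial P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is not simple. The completion of the unbounded component of $\R^2\setminus\gamma$ is a convex annulus, whose boundary has a corner and has length at most $L$. A shortest curve in the class of this boundary is a closed geodesic shorter than $\gamma$, which is impossible. Minimizing outside $\Delta$ proves (1) in the same way.

For (2), assume that $\gamma$ meets $P$. The boundary of the unbounded face of the finite graph $\gamma\cup\partial P$ winds around $\Delta$. It uses each edge at most once, and it uses no edge of $\gamma$ contained in $P$. By (1), $L\le L-l(\gamma\cap P)+l(\partial P)$.
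\end{proof}

If two distinct translates of $\Delta$ meet, then their boundaries cross transversely. Up to translation there are finitely many such pairs. Hence there is $\delta>0$, smaller than the injectivity radius, such that any two translates which meet contain a common ball of radius $\delta$.

\begin{definition}
A \emph{marking} is a finite family of disjoint translates of $\Delta$, each labelled $0$ or $1$. A loop \emph{realizes} the marking if it avoids the interiors of these disks and its winding number around each of them is the label. Two markings are \emph{incompatible} if a disk of one meets a disk of the other with a different label.
\end{definition}

\begin{lemma}\label{lem:mark}
Suppose that for each $n$ there are $k^n$ pairwise incompatible markings, realized by loops of length at most $nt$ with a common base point. Then $\htop\ge(\log k)/t$.
\end{lemma}

\begin{proof}
Shorten each loop, with fixed base point, outside the interiors of its disks. The result is a geodesic loop realizing the same marking. Any two of these loops avoid a common open $\delta$-ball and have different winding numbers around its centre. If their uniform distance were less than $\delta$, short geodesic segments would give a homotopy between them missing the centre. So Lemma \ref{lem:sep} applies.
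\end{proof}

\begin{lemma}\label{lem:chain}
Let $E_1,\dots,E_n$ be disjoint Jordan domains with smooth boundaries, with $l(\partial E_i)\le\rho$ and $\dist(E_i,E_{i+1})\le\rho$. A marking which consists of one disk in each $E_i$ is realized by a loop of length at most $5n\rho$, based at any given point of $\partial E_1$.
\end{lemma}

\begin{proof}
Follow a shortest segment from $E_i$ to $E_{i+1}$, and whenever it meets some $E_j$, skip to its last point in $E_j$. The remaining arcs and the curves $\partial E_j$ form a connected finite graph of length at most $2n\rho$. Walk around a spanning tree of this graph, and insert $\partial E_j$ once for each label $1$.
\end{proof}

\subsection{A first bound and a persistent geodesic}\label{ss:first}

The next statement is contained in \cite[Section 2]{ADMM}. We include a short proof.

\begin{proposition}\label{prop:first}
We have $\htop\ge c/(L+\sqrt A)$. Moreover, every sufficiently $C^0$-close metric has a contractible closed geodesic of length at most $C(L+\sqrt A)$.
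\end{proposition}

\begin{proof}
{\bf Step 1: A row of obstacles.} Put $\rho=L+\sqrt A$. We find a Jordan domain $E\supset\Delta$ and $u\in\Z^2$ such that the domains $E+ju$, $j\in\Z$, are disjoint, $l(\partial E)\le2\rho$, and $\dist(E,E+u)\le6\rho$. Let $v\ne0$ minimize $\dist(\Delta,\Delta+v)$, and call the minimum $2r$.

If $r\le3\rho$, take $E=\Delta$ and $u=(j+1)v$, where $j\ge0$ is the largest integer for which $\Delta+jv$ meets $\Delta$. If $j=0$, the distance is $2r$. If $j>0$, then $r=0$ and $\gamma+jv$ meets both $\gamma$ and $\gamma+u$, so the distance is at most $L$.

If $r>3\rho$, choose a smooth function $f$ with $|f-\dist(\cdot,\Delta)|<\rho/2$ and $|\nabla f|\le2$. The open $r$-neighbourhood of $\Delta$ is disjoint from its translates, so it has area at most $A$. By the coarea formula and Sard's theorem, some regular value $t\in[r-2\rho,r-\rho]$ has $l(f^{-1}(t))\le2A/\rho\le2\rho$. Let $E$ be the component of $\{f\le t\}$ containing $\Delta$, with its holes filled, and let $u=v$. The translates of $\partial E$ are disjoint and translates of $E$ cannot be nested, so the translates of $E$ are disjoint. Since $E$ contains the $(r-3\rho)$-neighbourhood of $\Delta$, we have $\dist(E,E+u)\le6\rho$.

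Lemmas \ref{lem:mark} and \ref{lem:chain}, applied to all labellings of the disks $\Delta+ju$ with $0\le j<n$, now give $\htop\ge c/\rho$.

{\bf Step 2: Perturbing the metric.} Let $X$ be the plane minus the interiors of $\Delta$ and $\Delta+u$. Consider the closed curves in $X$ with winding number one around both disks. Their least length $m$ is at most $C\rho$. A minimizer is a closed geodesic. It cannot touch $\partial X$, since it would then cover one boundary component. By the Arzel\`a--Ascoli theorem, the curves under consideration which touch $\partial X$ have length at least some $m'>m$. For a sufficiently $C^0$-close metric, a shortest curve of this kind therefore avoids $\partial X$. It is a closed geodesic of length at most $2m$.
\end{proof}

\subsection{A logarithmic gain on long tori}

\begin{proposition}\label{prop:thin}
There is a universal constant $C_1$ such that, if $L\ge C_1\sqrt A$ and $\sigma_2\ge L/2000$, then
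\[
\htop\ge\frac cL\log\frac L{\sqrt A}.
\]
\end{proposition}

\begin{proof}
{\bf Step 1: A short loop near $\gamma$.} Let $Z=\R^2/\Z a$, let $\bar\gamma$ be the image of $\gamma$ in this cylinder, and let $U\subset Z$ be the $3L$-neighbourhood of $\bar\gamma$. Rounding $x$ to the nearest integer shows that $\|b+xa\|\ge\sigma_2/2$ for all real $x$. Thus $\|jb+ia\|\ge|j|\sigma_2/2$. As $U$ has diameter at most $7L$, it contains at most $1+14L/\sigma_2\le C$ preimages of each point of $\T$. So its area is at most $CA$.

Choose a smooth function $f$ on $Z$ with $|f-\dist(\cdot,\bar\gamma)|<L/2$ and $|\nabla f|\le2$. Some regular value $t\in[L,2L]$ has $l(f^{-1}(t))\le CA/L$, which is less than $L$ if $C_1$ is large. Suppose that all components of $f^{-1}(t)$ bound disks in $Z$. The complement of these disks is connected and unbounded, so $f>t$ there, and $\bar\gamma$ lies in one of the disks. Lifting that disk contradicts Lemma \ref{lem:outer}(1).

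Hence some component lifts to an $a$-periodic curve $\beta$ with period of length at most $CA/L$. It is unbounded and avoids all the curves $\gamma+ja$, so it avoids all the disks $\Delta+ja$. Let $\iota$ be a shortest path from $\beta$ to the union of these disks. Its length is at most $3L$, and after a translation it ends on $\gamma$.

Put $k=\lfloor L/\sqrt A\rfloor\ge2$, so that $k^2$ periods of $\beta$ have length at most $CL$. Let $p$ be the least positive integer with $\Delta\cap(\Delta+pa)=\emptyset$. We show that $\htop\ge(\log k)/(CL)$, whatever the size of $p$.

{\bf Step 2: The case $p\le k$.} By Hopf's chord theorem \cite{Ho}, a compact connected plane set which is disjoint from its translate by a vector $w$ is disjoint from its translates by all non-zero integer multiples of $w$. So the disks $\Delta+jpa$, $0\le j<nk$, are disjoint. Divide them into $n$ blocks of $k$ consecutive disks, and give the label $1$ to exactly one disk in each block. This defines $k^n$ pairwise incompatible markings.

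To realize one of them, travel along $nkp$ periods of $\beta$, insert a translate of the loop $\iota\gamma\iota^{-1}$ for each label $1$, and return along $\beta$. The length is at most $nCL$, and Lemma \ref{lem:mark} applies.

{\bf Step 3: The case $p>k$.} Let $\mathcal S$ be the finite symmetric set of integers $j$ for which $\Delta+ja$ meets $\Delta$. It contains every $j$ with $|j|<p$. Put $q=1+\max\mathcal S\ge p$. For $(e_1,\dots,e_n)\in\{0,\dots,k-1\}^n$, give $\Delta$ the label $0$, and give
\[
\Delta+(3qi+e_i)a\ \text{ the label }0,\qquad \Delta+(3qi+e_i+p)a\ \text{ the label }1\qquad(1\le i\le n).
\]
Any two of the positions differ by $p$ or by at least $q$, so the disks are disjoint. If $e_i<e_i'$, then $0<e_i+p-e_i'<p$, so different sequences give incompatible markings.

Consecutive positions differ by $3q+e_1$, by $p$, or by $3q+e_{i+1}-e_i-p$. Each of these numbers is a sum of at most ten elements of $\mathcal S$, so consecutive disks are at distance at most $10L$. We conclude by Lemmas \ref{lem:chain} and \ref{lem:mark}.
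\end{proof}

\subsection{A lower bound from counting rational directions}\label{ss:count}

\begin{proposition}\label{prop:count}
If $\max\{\sigma_2,\,100(AL)^{1/3}\}\le R\le L/20$, then
\[
\htop\ge\frac1{800R}\log\frac{R^3}{AL}.
\]
\end{proposition}

\begin{proof}
Put $k=\lfloor R^3/(100AL)\rfloor\ge10^4$.

{\bf Step 1: Many directions.} We find a set $V$ of primitive vectors such that
\begin{equation}\label{eq:V}
\#V>\frac L{4R},\qquad \|v\|\le2R,\qquad|\det(v,w)|\ge k\qquad(v,w\in V,\ v\ne w).
\end{equation}
Let $n_1=\lfloor R/\sigma_1\rfloor$ and $n_2=\lfloor R/\sigma_2\rfloor$. By \eqref{eq:loewner}, $n_1n_2\ge R^2/(5A)$. The vectors $xa+yb$ with $1\le x\le n_1$ and $1\le y\le n_2$ have norm at most $2R$. The proportion of non-primitive ones is at most $\sum_{p\text{ prime}}p^{-2}<1/2$. So at least $R^2/(20A)$ of them are primitive and have $y>n_2/4$.

Order these by $x/y$. Consecutive values differ by at least $n_2^{-2}$. Keeping every $16k$-th vector, starting with the first, therefore makes all determinants at least $k$ in absolute value. It leaves at least $R^2/(320kA)>L/(4R)$ vectors.

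{\bf Step 2: A direction with two short turns.} The curve $\gamma$ is transverse to every line. For $v\in V$, let $m$ be the largest integer such that $\gamma$ has a point strictly above $\lambda^v_m$. Then $\gamma$ is strictly below $\lambda^v_{m+1}$. Fix such a point, and define the \emph{upper cap} $I_v$ as its component in the part of $\gamma$ lying on or above $\lambda^v_{m+1-k}$. Define the \emph{lower cap} in the same way, with the order of the lines reversed.

For $v\ne w$, the set $I_v\cap I_w$ lies in a quadrilateral $P$ bounded by lines $\lambda^v_i,\lambda^v_{i+k},\lambda^w_j,\lambda^w_{j+k}$. Translation by $v$ shifts the index of the $w$-lines by at least $k$. So the two sides of $P$ on $v$-lines have length at most $\|v\|$, and likewise the other two have length at most $\|w\|$. Lemma \ref{lem:outer}(2) gives
\[
l(I_v\cap I_w)\le8R .
\]
In each upper cap longer than $16R$, choose an arc of length $16R$. The initial points of these arcs are at least $8R$ apart along $\gamma$, so there are at most $L/(8R)$ such caps. The same holds for lower caps. By \eqref{eq:V}, there is $v\in V$ whose two caps both have length at most $16R$. As $16R<L$, they are proper arcs of $\gamma$, and each has both endpoints on the line that cuts it off.

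Fix this $v$, write $\lambda_m=\lambda^v_m$, and let $S$ be the closed strip between $\lambda_0$ and $\lambda_k$. Translating the caps and passing to subarcs, we obtain for each $1\le m\le k-2$ two simple geodesic arcs of length at most $16R$:
\begin{itemize}
\item $\alpha_m$ has its endpoints on $\lambda_0$, otherwise lies strictly between $\lambda_0$ and $\lambda_{m+1}$, and crosses $\lambda_m$;
\item $\beta_m$ has its endpoints on $\lambda_k$, otherwise lies strictly between $\lambda_m$ and $\lambda_k$, and crosses $\lambda_{m+1}$.
\end{itemize}
Each arc cuts off a half-disk from $S$, whose base on $\partial S$ has length at most $16R$.

{\bf Step 3: The channels.} Let $\mu$ be the intersection of $S$ with a $w$-line, for some other $w\in V$. It has length at most $2R$ and crosses each $\lambda_m$ in $S$ once. Parametrize $\lambda_0$ by arc length in the direction of $v$, starting at the foot $o$ of $\mu$. Let $u$ be a positive multiple of $v$ with $150R\le\|u\|\le152R$.

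Translate $\alpha_m$ by a multiple of $v$ so that one endpoint is within $R$ of $\lambda_0(50R)$. Take a translate of $\mu$ by a multiple of $v$ with foot within $R$ of $\lambda_0(100R)$. Translate $\beta_m$ by a multiple of $v$ so that one endpoint is within $R$ of the top of this segment. The boundaries of the two half-disks now lie within $20R$ of $\lambda_0(50R)$ and $\lambda_0(100R)$ respectively. Since $\lambda_0$ is a line, the half-disks are disjoint and lie strictly between $\mu$ and $\mu+u$.

Let $m_1,\dots,m_n$ be odd integers in $[1,k-2]$. For each $i$, remove from $S$ the four half-disks cut off by
\[
\alpha_{m_i}+ju,\quad\beta_{m_i}+ju,\qquad j\in\{2i-2,\,2i-1\}.
\]
The closure $X$ of what remains is a convex strip. Let $\zeta$ be a shortest path in $X$ from $o$ to $o+2nu$. It is a geodesic, and comparison with the lower boundary of $X$ gives $l(\zeta)\le400Rn$.

{\bf Step 4: Separation.} Fix $i$, and write $m=m_i$ and $\mu_i=\mu+(2i-1)u$. Follow $\lambda_m$ from $\mu_i$ in both directions until it first meets the two adjacent copies of $\alpha_m$. The resulting segment $s$ misses the half-disks of the copies of $\beta_m$, so it lies in $X$. It cuts off from $X$ a compact pocket, which contains neither endpoint of $\zeta$. The interior of the pocket contains the part of $\mu_i$ strictly between $\lambda_0$ and $\lambda_m$.

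The path $\zeta$ does not enter the pocket beyond $s$. Otherwise we could replace an excursion into it by a part of the minimizing segment $s$. This would give a different shortest path in $X$, hence a different geodesic, with the same initial piece as $\zeta$.

In the same way, $\lambda_{m+1}$ and the two copies of $\beta_m$ bound an upper pocket which $\zeta$ does not enter. So $\zeta$ crosses $\mu_i$ in the closed segment between $\lambda_m$ and $\lambda_{m+1}$.

If another sequence has $m_i'\ge m_i+2$, then this segment lies in the interior of the lower pocket of that sequence. Its geodesic therefore stays at distance at least some $\delta'>0$ from the segment. Up to translation there are finitely many pockets and segments, so $\delta'$ can be chosen independently of $i$, $n$ and the sequences. Each $m_i$ can take at least $k/3\ge(R^3/(AL))^{1/2}$ values, and Lemma \ref{lem:sep} completes the proof.
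\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{ss:proof}

The function $t\mapsto(1+\log(t/t_0))/t$ decreases for $t\ge t_0$. It follows that $\Phi$ is non-increasing in each variable and that
\begin{equation}\label{eq:Phi}
\max\Big\{\frac1\tau,\ \frac1L\Big(1+\frac13\log\frac{L^2}A\Big)\Big\}\le\Phi\le\frac1{(AL)^{1/3}}\le\frac1{\sqrt A}.
\end{equation}
Also, $\Phi$ changes by a bounded factor when its variables do.

We first treat $g=g_0$. We may assume that $A$ is the area, $\sigma=\sigma_2(g_0)$, and $C_1\ge10^5$. If the shortest contractible closed geodesic has length at most $C_1\sqrt A$, then Proposition \ref{prop:first} and \eqref{eq:Phi} give the claim. Otherwise we may assume that $L>C_1\sqrt A$ is its length. Then $(AL)^{1/3}<L/2000$, and there are two cases.
\begin{itemize}
\item If $\tau\le L/2000$, then $\tau\ge\sigma_2$, and Proposition \ref{prop:count} with $R=100\tau$ gives $\htop\ge c\,\Phi$.
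\item If $\tau>L/2000$, then $\sigma_2>L/2000$ and $\Phi\le CL^{-1}\log(L/\sqrt A)$, so Proposition \ref{prop:thin} gives the claim.
\end{itemize}

Now let $A,\sigma,L$ be as in the theorem. By Proposition \ref{prop:first}, every $g$ sufficiently close to $g_0$ satisfies the hypotheses with $(2A,2\sigma,CL)$ in place of $(A,\sigma,L)$. Applying the case just proved to $g$ gives the main inequality.

Item (2) follows from \eqref{eq:Phi}. For item (1), take $A$ equal to the area, so that $A\le D(g_0)$, and take $\sigma=\sqrt{D(g_0)}$. Then $\min\{\sigma,L\}\le(\sigma^2L)^{1/3}$, so $\tau\le(D(g_0)L)^{1/3}$, and \eqref{eq:Phi} applies again. \qed

\section{Metrics with a contractible geodesic and small entropy}\label{sec:upper}

\subsection{Growth of Jacobi fields}

Fix a scale $R\ge1$. Geodesics now have unit speed, and dots denote time derivatives. Define the \emph{cost} of a geodesic segment as the logarithm of the norm of the solution operator of $\ddot J+KJ=0$ along it. Here $K$ is the Gaussian curvature, and $(J,\dot J)$ is given the norm $|J|/R+|\dot J|$. Cost is subadditive under concatenation.

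A Lipschitz self-map of a closed $3$-manifold has entropy at most three times the positive part of the logarithm of its Lipschitz constant \cite[Theorem 3.2.9]{KH}. Applying this to the time-$t$ maps of the geodesic flow gives
\begin{equation}\label{eq:ent}
\htop\le3\limsup_{t\to\infty}\frac1t\,\sup\{\text{cost of a segment of length }t\}.
\end{equation}
For a positive Lipschitz function $\omega$ along the segment, the Jacobi equation gives
\begin{equation}\label{eq:omega}
\frac d{dt}\log\big(\omega|J|+|\dot J|\big)\le\omega+\frac{|K|}\omega+\frac{|\dot\omega|}\omega
\end{equation}
almost everywhere. With $\omega=1/R$ we see that a segment of length $t$ has
\begin{equation}\label{eq:basic}
\text{cost}\le\frac tR+R\int|K| .
\end{equation}
Where the curvature is large we use convexity instead.

\begin{lemma}\label{lem:convex}
Let $0<\varepsilon\le1/(2R)$. Along a segment of length $t$, let $y$ be a convex or concave $C^2$ function with $|y|\le1/\varepsilon$ and $|\dot y|\le1$. Suppose that
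\[
|K|\le C_0\Big(\frac{|\ddot y|}{|y|}+\frac{\dot y^2}{y^2}\Big)\ \text{ where }|y|\ge\varepsilon,\qquad |K|\le\frac{C_0}{R^2}\ \text{ where }|y|<\varepsilon .
\]
Then the cost is at most $C'(\log(1/\varepsilon)+t/R)$, where $C'$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Take $\omega=(|\dot y|+\varepsilon/R)/(|y|+\varepsilon)$. Where $|y|<\varepsilon$ we have $\omega\ge1/(2R)$. Thus in both regions the right side of \eqref{eq:omega} is at most a constant times
\[
\frac{|\dot y|}{|y|+\varepsilon}+\frac{|\ddot y|}{|\dot y|+\varepsilon/R}+\frac1R .
\]
Each of $|y|$ and $|\dot y|$ has at most four intervals of monotonicity, so the first two terms have integral $O(\log(1/\varepsilon))$. Since $\varepsilon^3\le\omega\le2/\varepsilon$, changing norms at the two endpoints also costs $O(\log(1/\varepsilon))$.
\end{proof}

\subsection{Proof of item (2) of Theorem \ref{thm:upper}}

{\bf Step 1: The metric.} Start with the Euclidean region
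\[
\{z\in\R^2\mid |z|\le5,\ |z-z_0|\ge1\},\qquad z_0=(0,3).
\]
Attach to its boundary circles two rotationally symmetric ends, with metrics $dr^2+f_\pm(r)^2d\theta^2$.
\begin{itemize}
\item The \emph{outer end} has $r\ge5$ and continues the coordinate $r=|z|$. We take $f_+=r$ near $5$, $f_+'>0$ everywhere, and $f_+=7-1/r$ for large $r$.
\item The \emph{inner end} has $r\ge1$ and continues the coordinate $r=2-|z-z_0|$. We take $f_-=2-r$ near $1$, $f_-'<0$ everywhere, and $f_-=1/2+1/r$ for large $r$.
\end{itemize}
For large $R$, cut off the terms $1/r$ on $[2R,3R]$, so that $f_\pm$ is constant near $3R$ and $|f_\pm''|\le CR^{-3}$ on $[R,3R]$. Truncate both ends at $r=3R$ and double the resulting cylinder along its boundary. We obtain a smooth torus with area between $cR$ and $CR$ and diameter at most $CR$.

The horizontal diameter of the Euclidean region continues along two meridians of the outer end, which meet the boundary orthogonally. Its double is a simple closed geodesic of length $12R$. The side of this arc which does not contain the inner end doubles to a disk, so the geodesic is contractible.

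{\bf Step 2: The entropy.} In either end, for $r\le2R$ and $f=f_\pm$, we have
\[
\ddot r=\frac{f'}f(1-\dot r^2),\qquad K=-\frac{f''}f,\qquad |f''|\le C\frac{|f'|}r,\qquad\frac{|f'|}f\le\frac Cr .
\]
Thus $r$ is convex along geodesics in the outer end and concave in the inner end, and $|K|\le C(|\ddot r|/r+\dot r^2/r^2)$. So Lemma \ref{lem:convex} applies with $y=r$ and $\varepsilon=1/(2R)$.

Let $W$ be the union of the Euclidean region and the parts $r\le2R$ of its ends, in one half of the double. A geodesic which enters the Euclidean region from the inner end goes straight on to the outer end. One which enters the outer end from the Euclidean region does not come back while it stays in $W$, by convexity of $r$. A segment in $W$ therefore has at most five pieces, in the order outer, Euclidean, inner, Euclidean, outer. If its length is $t$, its cost is at most $C(\log R+t/R)$.

A complete visit to $W$ which does not stay in $\{r\ge R\}$ takes time at least $2R$. So a geodesic segment of length $t$ overlaps at most $2+t/(2R)$ such visits to the two copies of $W$. At all other times $|K|\le CR^{-3}$, and we use \eqref{eq:basic}. The total cost is at most $C(1+t/R)\log R$, and \eqref{eq:ent} gives $\htop\le C(\log R)/R$.

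After rescaling to area one, the length of the geodesic and $\sigma_2$ are at most $C\sqrt R$, and the entropy is at most $C(\log R)/\sqrt R$. Take $R=cL^2$ with $c$ small. \qed

\subsection{Proof of item (1) of Theorem \ref{thm:upper}}

We turn a convex polygon with rational edge directions into a geodesic. Weak perturbations, called prisms, turn the curve through the rational directions. Strong ones, called bends, do the rest of the turning. A bend has an appreciable effect only in directions in which a straight line needs a long time to return to it.

Let $B\ge1$ be a constant, to be fixed in Step 5, and let $R$ be large depending on $B$. Until then, the constants $C$ do not depend on $B$. Put
\[
N=R/B,\qquad\delta=R^{-6},\qquad\eta=R^{-30}.
\]
Norms $|\cdot|$, distances and directions in this subsection are Euclidean. All perturbations have the form $dy^2+G(x,y)^2dx^2$. If $\psi$ is the angle, in this metric, between a geodesic and $\partial_x$, then
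\begin{equation}\label{eq:geo}
G\dot x=\cos\psi,\qquad\dot y=\sin\psi,\qquad\dot\psi=\frac{G_y}G\cos\psi,\qquad K=-\frac{G_{yy}}G .
\end{equation}

{\bf Step 1: The polygon.} List the primitive vectors with $|v|\le N$ in counterclockwise cyclic order as $(v_i)$. There are at most $CR^2$ of them, $\det(v_i,v_{i+1})=1$, and non-parallel ones span lines which make an angle of at least $R^{-2}$. Let $\Sigma_i$ be the open sector between $v_i$ and $v_{i+1}$. Its angle is at most $\pi/4$, and it contains no lattice vector of norm at most $N$.

The vectors $8Rv_i/|v_i|$ sum to zero, so they are the edges of a convex polygon. Write the line of the $i$-th edge as $\det(v_i,z)=c_i$. Now add to the numbers $c_i$ independent random variables, uniform in $[0,1]$. The vertices $P_i=c_iv_{i+1}-c_{i+1}v_i$ move by at most $2R$. So the edges keep their directions and have lengths in $[4R,12R]$.

Let $M_i=(P_{i-1}+P_i)/2$, and let $\Gamma_i\subset\T$ be the flat closed geodesic containing the projection of the $i$-th edge. We claim that the perturbation can be chosen so that, in $\T$,
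\begin{equation}\label{eq:generic}
\dist(P_i,\Gamma_j)\ge10\delta\quad(j\ne i,i+1),\qquad\dist(M_i,\Gamma_j)\ge10\delta\quad(j\ne i).
\end{equation}
Indeed, $|v_j|\dist(z,\Gamma_j)$ is the distance from $\det(v_j,z)-c_j$ to $\Z$. For each point $z$ in question, this expression is affine in $c_j$ with slope $-1$ or $-1/2$. So each of the at most $CR^4$ conditions fails with probability at most $C\delta R$, and the claim follows. By \eqref{eq:generic}, the points $P_i$ and $M_i$ are at mutual distance at least $10\delta$ in $\T$.

{\bf Step 2: The prisms.} Take Euclidean coordinates centred at $M_i$, with $\partial_x$ along $v_i$ and $\partial_y$ pointing into the polygon. Fix $\chi,\varphi\in C_c^\infty(-1,1)$, where $\chi\ge0$ is even with integral one, $\varphi'\ge0$ on $[0,1]$, and $\varphi'=1$ on $[0,1/2]$. In the rectangle $|x|\le\delta$, $|y|\le w$ of $\T$, change the metric by setting
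\[
G=1+\kappa(x)\,w\,\varphi(y/w),\qquad w=\eta R,\qquad\kappa(x)=\frac{\eta|v_i|}{R\delta}\chi(x/\delta).
\]

Let $e_i$ be the geodesic in the plane through $M_i$ tangent to $v_i$. By \eqref{eq:generic}, the metric on the infinite strip $|y|\le\delta$ is given by the same formula, with $\kappa$ extended $|v_i|$-periodically. By \eqref{eq:geo}, $d\psi/dx=\kappa\varphi'(y/w)$ and $dy/dx=G\tan\psi$. Hence, for $|x|\le7R$, the curve $e_i$ is the graph of an even function $y_i$, and both $y_i$ and $\psi$ are non-decreasing for $x\ge0$. We have
\begin{equation}\label{eq:edge}
\eta/4\le\psi\le C\eta,\qquad 0\le y_i\le C\eta R\qquad(R\le x\le7R).
\end{equation}
The upper bounds follow from $\int_0^{7R}\kappa\le8\eta$. For the lower bound, if $y_i(R)\le w/2$, then $\psi(R)=\int_0^R\kappa\ge\eta/2$. Otherwise $w/2<y_i(R)\le2R\psi(R)$.

Near $P_i$, the curves $e_i$ and $e_{i+1}$ are straight, and they meet at a point $P_i'$ with $|P_i'-P_i|\le C\eta R^3$. Truncating at these points gives a closed broken geodesic in the plane, of length at most $CR^3$. By \eqref{eq:edge}, the directions swept out at the corner $P_i'$ lie in $\Sigma_i$ with \emph{margin} $\eta/4$, that is, at angle at least $\eta/4$ from both sides of $\Sigma_i$.

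In $\T$, the disk of radius $\eta\delta/5$ around $P_i'$ meets the broken geodesic only in the two segments which end at $P_i'$. For the edges other than $e_i$ and $e_{i+1}$ this follows from \eqref{eq:generic}. For $e_i$, write $P_i'=(x_0,y_i(x_0))$. The other endpoint has abscissa $-x_0+O(\eta R^3)$. The other lifts of $P_i'$ in the strip have abscissae $x_0+n|v_i|$ with $n\ne0$. These differ from both $x_0$ and $-x_0$ by at least $9\delta$, since $P_{i-1}$ and $P_i$ are $10\delta$ apart in $\T$. Such a lift is therefore either at distance more than $\delta$ from the edge, or has only points of $e_i$ with $|x|\le x_0-\delta$ within distance $\delta$. At those points $y_i(x)\le y_i(x_0)-\eta\delta/4$, by \eqref{eq:edge}. The same argument applies to $e_{i+1}$.

{\bf Step 3: The bends.} Round each corner, within distance $\eta^2$ of $P_i'$, to a smooth convex arc. Let $x$ be its arc length and $\kappa(x)\ge0$ its curvature. We can arrange $\kappa\le C\eta^{-2}$ and $|\kappa'|\le C\eta^{-4}$. Let $y$ be the signed distance to the arc, prolonged by straight rays, with $y>0$ on the outer side. Near the arc the flat metric has $G=1+\kappa y$.

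Fix a smooth function $F$ with $F(Y)=Y$ for $|Y|\ge1$, $F(Y)=Y^3$ near $0$, and $F'>0$ away from $0$. Change the metric by setting
\[
G=1+\kappa(x)\,w\,F(y/w),\qquad w=\eta^{22}.
\]
Then $G_y=0$ on the arc, which becomes a geodesic. The rest of the curve is not affected, because $\eta^2\ll\eta\delta$. We have obtained a smooth metric $g$ on $\T$ with a contractible closed geodesic of length at most $CR^3$. Moreover $d_{C^0}(g,g_{\rm flat})\to0$ as $R\to\infty$.

{\bf Step 4: A single passage.} The metric is flat outside the disks of radius $2\delta$ around the $M_i$ and of radius $2\eta^2$ around the $P_i'$. We call a visit of a geodesic to one of these disks a \emph{passage}. Successive passages are separated by straight flights of length at least $\delta$.

A passage at a prism meets the rectangle in at most one time interval. At a bend, $y$ is convex along geodesics: near the strip $|y|\le w$ by \eqref{eq:geo}, and elsewhere because the signed distance to a convex set is convex. So a passage at a bend meets the strip in at most two intervals.

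Put $\vartheta=R^{-4}$ for prisms and $\vartheta=\eta^2$ for bends. Call one of these intervals \emph{steep} if $|\dot y|\ge\vartheta$ throughout, and \emph{grazing} otherwise. A passage is grazing if it contains a grazing interval.

\emph{(a) A steep interval costs at most $CR^{-8}$, and the direction varies on it by at most $C\eta^2R^{11}$.}

For both kinds of perturbation we have $G_{yy}=\kappa\phi''(y/w)/w$, where $\phi=\varphi$ or $\phi=F-\mathrm{id}$ vanishes outside $[-1,1]$. Let $Q=R^4$ for prisms and $Q=C\eta^{-4}$ for bends, so that $\kappa,|\kappa'|,1/\vartheta\le Q$. The interval lasts at most $2w/\vartheta\le2Qw$, and $\int|K|\le CQ^2$. Furthermore,
\[
K=-\frac d{dt}\Big(\frac{\kappa\,\phi'(y/w)}{G\dot y}\Big)+\phi'(y/w)\,\frac d{dt}\Big(\frac\kappa{G\dot y}\Big).
\]
The function $\kappa\phi'$ vanishes at both ends of the interval, and the last term is $O(Q^4)$ by \eqref{eq:geo}. Thus $|\int K|\le CQ^5w$.

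Let $J$ be a Jacobi field with $|J|,|\dot J|\le1$ initially. Since $Q^3w\ll1$, the integral form of the Jacobi equation gives $|J|\le2$ and $|\dot J|\le CQ^2$ throughout. Hence $J$ varies by at most $CQ^3w$. The change of $\dot J$ between the endpoints is then at most
\[
\Big|\int K\Big|+CQ^3w\int|K|\le CQ^5w.
\]
So the cost is at most $CRQ^5w\le CR^{-8}$. The direction varies by at most $C(\max\kappa)w/\vartheta\le C\eta^2R^{11}$.

\emph{(b) On a grazing interval at the $i$-th prism, the direction is within $CR^{-4}$ of that of $\pm v_i$ and varies by at most $C\eta|v_i|/R$. Also $\int|K|\le C|v_i|/R^2$.}

This follows from $|d\psi/dx|\le C\kappa$, $|K|\le C\kappa/w$ and $\int\kappa\,dx=\eta|v_i|/R\ll\vartheta$.

\emph{(c) A grazing passage at the $i$-th bend costs at most $C\log R$. Throughout it, the direction lies in $\Sigma_i$ or $-\Sigma_i$ with margin $\eta/5$.}

On a grazing interval, $|\frac d{dt}\dot y^2|\le C\eta^{-2}|\dot y|$, and the convex function $y$ has total variation at most $4w$. So $|\dot y|\le2\eta^2$ there, and the direction is within $C\eta^2$ of a tangent direction of the arc, up to sign. The rest of the passage is straight, except possibly for a second interval, which is grazing or is covered by (a). This gives the margin.

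Next, $|F''(Y)|\le CF'(Y)/|Y|$ for $0<|Y|\le1$, and $\ddot y\ge\kappa F'(y/w)/2$ on a grazing interval. Hence $|K|\le C\ddot y/|y|$. Where $|y|<w^3$ we also have $|K|\le C\kappa w\le R^{-2}$. Lemma \ref{lem:convex} with $\varepsilon=w^3$ gives the bound on the cost.

On all grazing intervals $|\dot x|\ge1/2$. In particular, every passage lasts less than unit time.

{\bf Step 5: Grazing passages at bends are rare.} Consider first a geodesic segment of length at most $N/2$, with endpoints outside the open disks, which has no grazing passage at a bend. It contains at most $CR^7$ passages. By (a) and (b), its direction varies by at most $C\eta R^7\ll R^{-4}$.

If it grazes the $i$-th prism, its direction is therefore always within $CR^{-4}$ of that of $\pm v_i$. So it can graze only the two prisms belonging to $v_i$ and $-v_i$. Two grazings of the same prism take place at distinct lifts, which differ by a lattice vector $m$ with
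\[
|\det(v_i,m)|\le C|v_i|(R^{-3}+\delta)<1 .
\]
Thus $m$ is a multiple of $v_i$, and there are at most $CN/|v_i|$ grazings. Summing (a) and (b), and using \eqref{eq:basic} outside the steep intervals, we find that the segment costs at most $C$. We also find that its direction varies by at most
\[
C\eta N/R+C\eta^2R^{18}=C\eta/B+o(\eta).
\]
Fix $B$ so that this is at most $\eta/10$ for large $R$.

Now let the segment, still of length at most $N/2$, be arbitrary. We claim that it has at most two grazing passages at bends. Suppose that it has three, and take three consecutive ones. By (c), during the first one the direction lies in one of the sectors, say $\Sigma$, with margin $\eta/5$. By the previous paragraph, it stays in $\Sigma$ with margin $\eta/10$ until the second one, during which (c) restores the margin $\eta/5$. The same holds from the second to the third. So all three passages take place at the two bends belonging to $\Sigma$ and $-\Sigma$, and two of them take place at the same bend.

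Let $m\in\Z^2$ be the difference of the corresponding lifts. The displacement of the geodesic between these two passages has norm at least $\delta/2$. By convexity of the sector it lies in $\Sigma$ with margin $\eta/10$. It differs from $m$ by at most $4\eta^2\ll\eta\delta$. Hence $m\in\Sigma$ and $|m|\le N$, which contradicts Step 1. This proves the claim.

{\bf Step 6: Conclusion.} Apart from two end pieces of bounded cost, a long geodesic segment can be cut into pieces of length between $N/4$ and $N/2$ with endpoints outside the disks. By Step 5 and (c), each piece costs at most $C\log R$. Since $B$ is now fixed, \eqref{eq:ent} gives $\htop(g)\le C(\log R)/R$. Rescale $g$ to area one, by a factor which tends to $1$, and take $R=cL^{1/3}$ with $c$ small. \qed

\end{document}
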